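\documentclass[11pt,fleqn]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nik}{\mathfrak{nik}}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\rstr}{\restriction}
\newcommand{\seq}[1]{\langle#1\rangle}
\DeclareMathOperator{\non}{non}

\begin{document}

\title[Adding a real: a short proof]{A short proof that adding a real destroys the Nikodym and Grothendieck properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobota and Zdomskyy showed that no infinite ground model Boolean algebra has the Nikodym property or the Grothendieck property once a Cohen, an unsplit, or a random real has been added. We give a short elementary proof of their theorem. Two of its lemmas, combined with Bessel's inequality, show that an eventually different real destroys both properties as well. This answers four questions of the same authors.
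\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra $\aA$ has \textit{the Nikodym property} if pointwise null sequences of measures on $\aA$ are weak* null, and \textit{the Grothendieck property} if weak* null sequences of measures on $\aA$ are weakly null (the terms are explained in Section \ref{sec:notations}). By classical theorems, $\sigma$-complete algebras have both properties, whereas a non-trivial convergent sequence in the Stone space rules out both; see \cite{Sch82}.

Forcing usually spoils $\sigma$-completeness, but it may leave the two properties intact. Brech \cite{Bre06} discovered this for the Grothendieck property and the side-by-side Sacks forcing. Sobota and Zdomskyy \cite{SZ19} then showed that $\sigma$-complete algebras keep both properties under every proper forcing which has the Laver property and keeps the old reals non-meager. In the opposite direction they proved the following result \cite[Theorem 1.1]{SZ24}.

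\begin{theorem}[Sobota--Zdomskyy]\label{thm:main}
Suppose that a generic extension $V[G]$ contains a real which is Cohen, unsplit, or random over $V$. Then every infinite Boolean algebra $\aA\in V$ fails in $V[G]$ to have the Nikodym property and fails to have the Grothendieck property.
\end{theorem}

The aim of this note is to give a simpler proof of Theorem \ref{thm:main}. It occupies Section \ref{sec:conv} and the part of Section \ref{sec:destroying} preceding Section \ref{sec:ed}. Its only tools are Zorn's lemma, the Banach--Steinhaus theorem, and the monotone convergence theorem. Let us compare it with the proof in \cite{SZ24}, which is the only other proof of the whole theorem known to us.

The largest saving concerns random reals. As in \cite{SZ24}, we attach random signs to point masses. There the signed sums are controlled by an exponential tail bound for the binomial distribution. The side conditions of that bound lead to an auxiliary lemma and to a case analysis according to the density of a set in dyadic blocks. We replace all of this by one second moment computation, valid for all sets at once. The computation is the one from the usual proof of the strong law of large numbers. A related use of random signs, resting on Rademacher's theorem on random series, appears in Brendle, Brian, and Hamkins \cite[Section 4]{BBH19}. We also have no need of the Schur property of $\ell_1$, because we name the Borel sets on which weak convergence fails.

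That Cohen and unsplit reals add convergent sequences was known before \cite{SZ24}; cf. \cite[page 162]{DF07} and \cite{Kos90}. For unsplit reals we keep the argument of \cite{SZ24}, which is due to Booth \cite{Boo74}. For Cohen reals, \cite{SZ24} follows Koppelberg \cite{Kop77} and Geschke \cite{Ges06}. Scattered Stone spaces are treated by a separate lemma. In the remaining case a closed subspace is mapped irreducibly onto the Cantor set, and the sequence is extracted from a non-isolated $G_\delta$-point in the Stone space of a quotient algebra. We instead attach ultrafilters to the nodes of the binary tree and write the sequence down: it consists of the ultrafilters at the nodes branching off the Cohen real. Our choice of the ultrafilters is the algebraic form of the irreducibility argument, so this idea is borrowed. The theory of scattered spaces, the quotient algebra, and the $G_\delta$-point are no longer needed.

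With little extra work we obtain a further result, which appears to be new. It is not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:ed}
The conclusion of Theorem \ref{thm:main} also holds if $V[G]$ contains a real which is eventually different over $V$.
\end{theorem}

Dominating reals are eventually different. Thus Theorem \ref{thm:ed} contains \cite[Theorem 1.3]{SZ24}, by which they destroy the Nikodym property, and it settles the case of the Grothendieck property, left open there. In particular, Questions 6.1--6.4 of \cite{SZ24}, which concern Laver, dominating, and eventually different reals, all have negative answers.

\section{Notations}\label{sec:notations}

The Stone space of a Boolean algebra $\aA$ is denoted by $St(\aA)$, and $[A]$ is the clopen set of all ultrafilters containing $A\in\aA$. If $\aA$ is infinite, then so is $St(\aA)$. We call a sequence \textit{non-trivial} if its terms are pairwise distinct. A sequence $\seq{x_n}$ in $St(\aA)$ converges if and only if for each $A\in\aA$ the truth value of ``$A\in x_n$'' is eventually constant. Consequently, if $\aA\in V$, then ultrafilters on $\aA$ from $V$ remain ultrafilters in $V[G]$, and convergent sequences from $V$ remain convergent.

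\textit{Measures} on $\aA$ are real-valued, finitely additive, and of finite variation norm $\|\cdot\|$. Each is identified with its unique Radon extension to $St(\aA)$, and so with a functional on $C(St(\aA))$ of the same norm. The point mass at $x$ is $\delta_x$. A sequence $\seq{\nu_n}$ of measures, indexed by a final segment of $\omega$, is
\begin{itemize}
\item \textit{pointwise null} if $\nu_n(A)\to0$ for all $A\in\aA$;
\item \textit{weak* null} if $\int f\,d\nu_n\to0$ for all $f\in C(St(\aA))$;
\item \textit{weakly null} if $\nu_n(E)\to0$ for all Borel sets $E\subseteq St(\aA)$.
\end{itemize}

From now on $\aA\in V$ is an infinite Boolean algebra and $V[G]$ is a generic extension of $V$.

\section{Adding a convergent sequence}\label{sec:conv}

\subsection{Cohen reals}

A real $c\in2^\omega$ is \textit{Cohen over $V$} if every dense subset of $2^{<\omega}$ lying in $V$ contains an initial segment of $c$.

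By \textit{a Cantor tree} in $\aA$ we mean a family $\seq{A_s\colon s\in2^{<\omega}}$ of non-zero elements such that $A_\emptyset=1$ and each $A_s$ is the disjoint join of $A_{s^\frown0}$ and $A_{s^\frown1}$.

\begin{lemma}\label{lem:tree}
If $St(\aA)$ has no non-trivial convergent sequence, then there is a Cantor tree in $\aA$.
\end{lemma}
\begin{proof}
An infinite clopen set contains a non-trivial sequence. As this sequence diverges, the set splits into two infinite clopen sets. Start with $St(\aA)$ and iterate.
\end{proof}

\begin{theorem}\label{thm:cohen}
If $c\in V[G]$ is Cohen over $V$, then in $V[G]$ the space $St(\aA)$ has a non-trivial convergent sequence.
\end{theorem}
\begin{proof}
We begin in $V$. By Lemma \ref{lem:tree} we may assume that there is a Cantor tree $\seq{A_s}$ in $\aA$. Use Zorn's lemma to choose a filter $\fF$ on $\aA$ maximal subject to
\[B\wedge A_s\neq0\quad\text{for all }B\in\fF\text{ and }s\in2^{<\omega}.\]
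For each $s$ extend $\fF\cup\{A_s\}$ to an ultrafilter $x_s$. For $A\in\aA$ let
\[D_A=\{t\in2^{<\omega}\colon\text{the truth value of ``$A\in x_u$'' is the same for all }u\supseteq t\}.\]

We check that $D_A$ is dense. Fix $s$. Since $D_A=D_{\neg A}$, we may assume that $A\in x_s$. Then $\neg(A\wedge A_s)$ is not in $x_s$, hence not in $\fF$. By maximality there are $B\in\fF$ and $t\in 2^{<\omega}$ such that
\[0\neq B\wedge A_t\le A\wedge A_s.\]
In particular $s$ and $t$ are comparable. Replacing $t$ by the longer of the two, we get $t\supseteq s$. For each $u\supseteq t$ the ultrafilter $x_u$ contains $B\wedge A_t$, and so it contains $A$. Thus $t\in D_A$.

In $V[G]$ put $s_n=(c\rstr n)^\frown(1-c(n))$. The elements $A_{s_n}$ are pairwise disjoint, so the ultrafilters $x_{s_n}$ are distinct. Given $A\in\aA$, take $m$ with $c\rstr m\in D_A$. All $s_n$ with $n\ge m$ extend $c\rstr m$, so the truth value of ``$A\in x_{s_n}$'' is constant for $n\ge m$. Hence $\seq{x_{s_n}}$ converges.
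\end{proof}

\subsection{Unsplit reals}

An infinite set $U\subseteq\omega$ is \textit{unsplit over $V$} if it is almost contained in $Y$ or in $\omega\setminus Y$ whenever $Y\in\wp(\omega)\cap V$.

\begin{theorem}\label{thm:unsplit}
If $U\in V[G]$ is unsplit over $V$, then in $V[G]$ the space $St(\aA)$ has a non-trivial convergent sequence.
\end{theorem}
\begin{proof}
Take a non-trivial sequence $\seq{x_i\colon i\in\omega}\in V$ in $St(\aA)$. Every set $\{i\colon A\in x_i\}$, $A\in\aA$, lies in $V$, so $\seq{x_i\colon i\in U}$ converges.
\end{proof}

\section{Destroying both properties}\label{sec:destroying}

A single criterion covers all the cases. It is a variant of the rescaling argument in \cite[Lemmas 4.1 and 4.3]{SZ24}.

\begin{lemma}\label{lem:criterion}
Let $\seq{\nu_n}$ be a norm bounded sequence of measures on $\aA$ which is not weakly null. If $n\nu_n(A)\to0$ for every $A\in\aA$, then both properties fail for $\aA$.
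\end{lemma}
\begin{proof}
The sequence $\seq{\nu_n}$ is bounded and pointwise null, and the characteristic functions of clopen sets span a dense subspace of $C(St(\aA))$. So $\seq{\nu_n}$ is weak* null, and the Grothendieck property fails.

Since $\seq{\nu_n}$ is not weakly null, $\|\nu_n\|\not\to0$. The pointwise null sequence $\seq{n\nu_n}$ is therefore unbounded in norm, and by the Banach--Steinhaus theorem it is not weak* null. So the Nikodym property fails.
\end{proof}

\begin{corollary}\label{cor:conv}
If $St(\aA)$ has a non-trivial convergent sequence $\seq{x_n}$, then both properties fail for $\aA$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:criterion} to $\nu_n=\delta_{x_{2n}}-\delta_{x_{2n+1}}$. For each $A\in\aA$ we have $\nu_n(A)=0$ eventually, while $\nu_n(\{x_{2k}\colon k\in\omega\})=1$ for all $n$.
\end{proof}

\subsection{Random reals}

Let $\lambda$ be the coin tossing measure on $2^\omega$. A real $r\in2^\omega$ is \textit{random over $V$} if it avoids all $\lambda$-null Borel sets coded in $V$.

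\begin{theorem}\label{thm:random}
If $r\in V[G]$ is random over $V$, then in $V[G]$ both properties fail for $\aA$.
\end{theorem}
\begin{proof}
Take a non-trivial sequence $\seq{x_i\colon i\in\omega}\in V$ in $St(\aA)$, and for $n\ge1$ put
\[\nu_n=\frac{1}{n^4}\sum_{i<n^4}(-1)^{r(i)}\delta_{x_i}.\]
Then $\|\nu_n\|=1$. The countable sets $E_k=\{x_i\colon r(i)=k\}$, $k=0,1$, satisfy $\nu_n(E_0)-\nu_n(E_1)=1$, so $\seq{\nu_n}$ is not weakly null.

Fix $A\in\aA$. In $V$ consider the functions
\[f_n(z)=\frac{1}{n^3}\sum_{i<n^4,\ A\in x_i}(-1)^{z(i)}\qquad(z\in2^\omega).\]
The functions $z\mapsto(-1)^{z(i)}$ are orthonormal in $L_2(\lambda)$, so
\[\int\sum_{n\ge1}f_n^2\,d\lambda\le\sum_{n\ge1}\frac{n^4}{n^6}<\infty.\]
Hence $\{z\colon f_n(z)\not\to0\}$ is a null Borel set coded in $V$, and $r$ avoids it. Thus $n\nu_n(A)=f_n(r)\to0$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
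For Cohen and unsplit reals combine Theorems \ref{thm:cohen} and \ref{thm:unsplit} with Corollary \ref{cor:conv}. For random reals use Theorem \ref{thm:random}.
\end{proof}

\subsection{Eventually different reals}\label{sec:ed}

We turn to the additional result. A real $e\in\omega^\omega$ is \textit{eventually different over $V$} if it agrees with each $g\in\omega^\omega\cap V$ at only finitely many places. The following coding is standard and goes back to Bartoszy\'nski \cite{Bar87}.

\begin{lemma}\label{lem:slalom}
If $e\in V[G]$ is eventually different over $V$, then there is $f\in\omega^\omega\cap V[G]$ with the following property: whenever $\seq{S_n}\in V$ is a sequence of subsets of $\omega$ with $|S_n|\le8^n$, we have $f(n)\notin S_n$ for almost all $n$.
\end{lemma}
\begin{proof}
In $V$, partition $\omega$ into intervals $I_n$ of length $8^n$ and identify each countable set $\omega^{I_n}$ with $\omega$. Let $f(n)=e\rstr I_n$. Given $\seq{S_n}$, choose in $V$ functions $t_k\in\omega^{I_n}$, $k\in I_n$, with $S_n\subseteq\{t_k\colon k\in I_n\}$, and let $g(k)=t_k(k)$. If $f(n)\in S_n$, then $e(k)=g(k)$ for some $k\in I_n$. As $g\in V$, this happens for only finitely many $n$.
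\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ed}]
We begin in $V$. By Lemma \ref{lem:tree} and Corollary \ref{cor:conv} we may assume that there is a Cantor tree $\seq{A_s}$ in $\aA$. Pick points $x_s\in[A_s]$ and a free ultrafilter $\mathcal{U}$ on $\omega$. The formula
\[\mu(A)=\lim_{m\to\mathcal{U}}2^{-m}\big|\{s\in2^m\colon A\in x_s\}\big|\]
defines a probability measure on $\aA$ with $\mu(A_s)=2^{-|s|}$. For $n\ge2$ and $j\in\omega$, let $B_{n,j}$ be the join of those $A_s$ for which $s$ has length $n(j+1)$ and ends with $n$ zeros. Then $\mu(B_{n,j})=2^{-n}$, and $\mu(B_{n,j}\wedge B_{n,k})=4^{-n}$ for $j\neq k$. So, for fixed $n$, the functions $h_{n,j}=2^n\chi_{[B_{n,j}]}-1$ are orthogonal in $L_2(\mu)$, and $\int h_{n,j}^2\,d\mu=2^n-1$. Put
\[\nu_{n,j}(A)=\int_{[A]}h_{n,j}\,d\mu=2^n\mu(A\wedge B_{n,j})-\mu(A)\qquad(A\in\aA).\]
Bessel's inequality gives $\sum_j\nu_{n,j}(A)^2\le2^n$. Therefore the set
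\[S_n^A=\{j\in\omega\colon|\nu_{n,j}(A)|>2^{-n}\}\]
has at most $8^n$ elements.

In $V[G]$ take $f$ from Lemma \ref{lem:slalom} and let $\nu_n=\nu_{n,f(n)}$. Clearly $\|\nu_n\|\le2$. For each $A\in\aA$ we have $f(n)\notin S_n^A$ for almost all $n$, so $n\nu_n(A)\to0$. Now extend $\mu$ to the Stone space computed in $V[G]$. By uniqueness, the extension of $\nu_n$ is $E\mapsto2^n\mu(E\cap[B_{n,f(n)}])-\mu(E)$. The open set $W=\bigcup_{n\ge2}[B_{n,f(n)}]$ satisfies $\mu(W)\le1/2$, and so
\[\nu_n(W)=1-\mu(W)\ge1/2\quad\text{for all }n\ge2.\]
Thus $\seq{\nu_n}$ is not weakly null, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{Cardinal characteristics of the continuum}

Write $\nik$ and $\gr$ for the least size of an infinite Boolean algebra with the Nikodym property and with the Grothendieck property, respectively, and $\non(\mM)$ for the least size of a non-meager set of reals. Bartoszy\'nski \cite{Bar87} (see also \cite[Section 5]{Bla10}) proved that for every family of fewer than $\non(\mM)$ functions in $\omega^\omega$ there is a function eventually different from all of them.

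\begin{corollary}
$\non(\mM)\le\min\{\nik,\gr\}$.
\end{corollary}
\begin{proof}
Let $\aA$ be infinite with $|\aA|<\non(\mM)$, and run the proof of Theorem \ref{thm:ed} without passing to an extension. It requires only that $e$ be eventually different from the functions $g$ which the proof of Lemma \ref{lem:slalom} assigns to the sequences $\seq{S_n^A}$, $A\in\aA$. There are at most $|\aA|$ such functions, so a suitable $e$ exists.
\end{proof}

Since $\mathfrak{b}\le\non(\mM)$, this improves Sobota's inequality $\mathfrak{b}\le\nik$ from \cite{Sob19} and extends it to $\gr$. It follows that $\gr=\omega_2$ in the Laver model, a value left undetermined in \cite[Section 5]{SZ24}.

\section{Open questions}

A forcing which makes the old reals meager adds an eventually different real (cf. \cite[Section 6.2]{SZ24}). By Theorem \ref{thm:ed}, it therefore never preserves either property of an infinite algebra. We do not know how far the Laver property can be weakened in the preservation theorem of \cite{SZ19}.

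\begin{question}
Let $\PP$ be a proper forcing adding neither Cohen reals nor eventually different reals. Must ground model $\sigma$-complete Boolean algebras keep the two properties after forcing with $\PP$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar87} T. Bartoszy\'nski, \textit{Combinatorial aspects of measure and category}, Fund. Math. 127 (1987), 225--239.

\bibitem{Bla10} A. Blass, \textit{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Boo74} D. Booth, \textit{A Boolean view of sequential compactness}, Fund. Math. 85 (1974), 99--102.

\bibitem{Bre06} C. Brech, \textit{On the density of Banach spaces $C(K)$ with the Grothendieck property}, Proc. Amer. Math. Soc. 134 (2006), 3653--3663.

\bibitem{BBH19} J. Brendle, W. Brian, J. D. Hamkins, \textit{The subseries number}, Fund. Math. 247 (2019), 49--85; arXiv:1801.06206.

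\bibitem{DF07} A. Dow, D. Fremlin, \textit{Compact sets without converging sequences in the random real model}, Acta Math. Univ. Comenianae 76 (2007), 161--171.

\bibitem{Ges06} S. Geschke, \textit{The coinitiality of a compact space}, Topology Proc. 30 (2006), 237--250.

\bibitem{Kop77} S. Koppelberg, \textit{Boolean algebras as unions of chains of subalgebras}, Algebra Universalis 7 (1977), 195--203.

\bibitem{Kos90} P. Koszmider, \textit{The consistency of $\neg\mathrm{CH}+\mathrm{pa}\le\omega_1$}, Algebra Universalis 27 (1990), 80--87.

\bibitem{Sch82} W. Schachermayer, \textit{On some classical measure-theoretic theorems for non-sigma-complete Boolean algebras}, Dissertationes Math. 214 (1982).

\bibitem{Sob19} D. Sobota, \textit{The Nikodym property and cardinal characteristics of the continuum}, Ann. Pure Appl. Logic 170 (2019), 1--35.

\bibitem{SZ19} D. Sobota, L. Zdomskyy, \textit{Convergence of measures in forcing extensions}, Israel J. Math. 232 (2019), 501--529.

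\bibitem{SZ24} D. Sobota, L. Zdomskyy, \textit{Convergence of measures after adding a real}, Arch. Math. Logic 63 (2024), 135--162. Statement and section numbers refer to arXiv:2110.04568.

\end{thebibliography}

\end{document}
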